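\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}

\title{{\large\bf Restricted disjointly homogeneous symmetric spaces\\ with a prescribed disjoint structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A symmetric space on $[0,1]$ is restricted $p$-disjointly homogeneous if normalized characteristic functions of disjoint sets always have a subsequence equivalent to the basis of $l_p$. Astashkin showed that such a space may contain a complemented disjoint copy of $l_q$, and that for $q=1$ it may be disjointly complemented. We give examples which are disjointly complemented together with (the separable parts of) their duals, for all $1\le p,q\le\infty$ and every non-degenerate fundamental function. We then determine the sets of exponents $q$ that can occur in one space. They are the analytic sets containing $p$ in general, the well-ordered ones if the space is disjointly complemented, and the finite ones if its dual is so as well. We also find the exact lacunarity condition under which characteristic functions do force $p$-disjoint homogeneity.
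\end{abstract}

\section{Introduction}

Following \cite{FTT}, one calls a Banach lattice {\it disjointly homogeneous} (DH) if any two normalized disjoint sequences in it have equivalent subsequences. It is {\it $p$-DH} if these subsequences can be taken equivalent to the unit vector basis of $l_p$. These properties govern the compactness of powers of strictly singular operators; see the survey \cite{FHT}. They are closely tied to complementation. If a reflexive symmetric space and its dual are both DH, then both are {\it disjointly complemented} (DC), that is, every disjoint sequence has a subsequence with complemented span \cite{FHSTT}.

Hern\'andez, Semenov and Tradacete \cite{HST} asked whether, in a symmetric space on $[0,1]$, the $2$-DH property can be tested on characteristic functions alone. Astashkin \cite{A18} proved that it cannot. For $1\le p,q<\infty$ he constructed a {\it restricted $p$-DH} space, that is, one passing this test, with a complemented disjoint sequence equivalent to the basis of $l_q$. His space has fundamental function equivalent to $t^{1/(2q)}\log^{-1/(4q)}(4/t)$. It is shown to be reflexive for $1<p,q<\infty$, and DC for $q=1$. Later he found restricted $p$-DH Orlicz spaces which are not $p$-DH \cite{A20}. He also showed how to transfer the disjoint structure of a sequence lattice to a symmetric space \cite{A19}.

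In this paper we show that the DC property can be achieved whenever there is no trivial obstruction. Let $1\le p\le\infty$, let $U$ be a space with an unconditional basis, and let $\varphi$ be the fundamental function of any symmetric space other than $L_1$ and $L_\infty$. Theorem~\ref{main} gives a restricted $p$-DH space $Z$ with fundamental function $\varphi$ which contains $U$ as a complemented sublattice. Any such space contains the sublattice $l_p\oplus U$. Ours is DC exactly when $l_p\oplus U$ is, and the analogous statement holds for the duals. Reflexivity and superreflexivity are characterized too. In particular, the DC assertion of \cite{A18} holds for all $p$ and $q$, and it holds for the space and its dual simultaneously.

This leads to a complete description of the sets of exponents $q$ for which one restricted $p$-DH space has a disjoint copy of $l_q$ (Theorem~\ref{spectra}). Next, we determine how much lacunarity may be required of the sets before the test by characteristic functions stops implying the $p$-DH property (Theorem~\ref{gaps}). Finally, the $p$-DH property, $p<\infty$, is an isomorphic invariant of symmetric spaces \cite{A18}, and we show that the restricted property is not (Theorem~\ref{iso}).

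Several ideas are borrowed. Spreading a function over many scales and then interpolating is the idea of \cite{A18}. Lemma~\ref{hump} isolates an argument from \cite{A19}. The discretization of $\varphi$ is standard in interpolation theory \cite{J}. Deducing domination from complementation goes back to Lindenstrauss and Tzafriri \cite[\S\,2.a]{LT1}, and Lemma~\ref{dom} has a parallel for spreading models \cite{DOS}. Lemma~\ref{tree} follows the tree amalgamation method of Argyros and Dodos \cite{AD}.

\section{Preliminaries}

For the general theory we refer to \cite{KPS,LT1,LT2}. All symmetric spaces are on $[0,1]$ with Lebesgue measure $m$, and they are separable or K\"othe duals of separable spaces. We write $f^*$ for the non-increasing rearrangement of $|f|$, $\phi_X(t)=\|\chi_{(0,t]}\|_X$ for the fundamental function, $X'$ for the K\"othe dual, and $X^\#$ for the closure of $L_\infty$ in $X'$.

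A {\it sequence lattice} is a Banach space $U$ with a normalized $1$-unconditional basis $\{u_n\}_{n\ge1}$, and $U^\#$ is the closed span of the biorthogonal functionals. For reflexive spaces of either kind, $\#$ is the usual dual. {\it Throughout, $l_\infty$ stands for $c_0$}, also in direct sums, and $1/p+1/p'=1$. An {\it $l_p$-sequence} is a sequence equivalent to the unit vector basis of $l_p$. A sequence is {\it complemented} if its closed span is. We say that $\{y_k\}$ is {\it $C$-dominated} by $\{x_k\}$ if $\|\sum c_ky_k\|\le C\|\sum c_kx_k\|$ for all finite sums. The letter $C$ denotes varying constants, and $\asymp$ denotes two-sided estimates.

We use the following known facts. Averaging over disjoint sets is a contraction in a symmetric space \cite[Theorem~2.a.4]{LT2}. A Banach lattice is reflexive if it has no disjoint $l_1$- or $c_0$-sequence (Lozanovskii's theorem, \cite[Theorem~4.71]{AB}). It is superreflexive if and only if both it and its dual are $r$-convex for some $r>1$, and then this holds for all smaller $r$ \cite[\S\S\,1.d, 1.f]{LT2}. Finally, let $P=\sum\xi_k(\cdot)x_k$ be a bounded projection onto the span of a disjoint sequence $\{x_k\}$. Averaging over signs gives
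\begin{equation}\label{diag}
\Big\|\sum c_k\xi_k(y_k)x_k\Big\|\le\|P\|\,\Big\|\sum c_ky_k\Big\|
\end{equation}
for every disjoint sequence $\{y_k\}$ (cf. \cite[Proposition~1.c.8]{LT1}).

Let $\Omega_0$ be the set of positive functions $\varphi$ on $(0,1]$ such that $\varphi$ and $\bar\varphi(t):=t/\varphi(t)$ are non-decreasing and tend to $0$ at $0$. It contains $\phi_X$ whenever $X\ne L_1,L_\infty$. We say that $\varphi$ has {\it non-trivial indices} if, for some $\varepsilon>0$ and $C$,
\begin{equation}\label{ind}
\max\Big\{\frac{\varphi(s)}{\varphi(t)},\frac{\bar\varphi(s)}{\bar\varphi(t)}\Big\}\le C\Big(\frac st\Big)^\varepsilon,\qquad 0<s\le t\le1 .
\end{equation}
For any $\varphi\in\Omega_0$ put $t_0=1$, and let $t_{k+1}$ be the largest number with
\begin{equation}\label{tk}
\max\Big\{\frac{\varphi(t_{k+1})}{\varphi(t_k)},\frac{\bar\varphi(t_{k+1})}{\bar\varphi(t_k)}\Big\}=\frac12 .
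\end{equation}
Then $t_{k+1}\le t_k/4$, and $\bar\varphi$ produces the same sequence. For $\varphi(t)=t^{1/2}$ we get $t_k=4^{-k}$. A set $A$ has {\it rank} $k$ if $t_{k+1}<m(A)\le t_k$. Put
$$
e_A=\frac{\chi_A}{\varphi(m(A))},\qquad \bar e_A=\frac{\chi_A}{\bar\varphi(m(A))},
$$
$$
a_k(f)=\frac1{\bar\varphi(t_k)}\int_0^{t_k}f^*,\qquad b_k(g)=\frac1{\varphi(t_k)}\int_0^{t_k}g^* .
$$
For a sequence $x=(x_k)_{k\ge0}$ and $0<\theta<1$, let $(H_\theta x)_k=\sum_j\theta^{|k-j|}|x_j|$, and let $H=H_{1/2}$.

\begin{lemma}\label{discr}
(i) If $A$ has rank $k$, then $a_j(e_A)\le2\cdot2^{-|j-k|}$ for all $j$, and $\max\{a_k(e_A),a_{k+1}(e_A)\}\ge1/2$.

(ii) $\int_0^1|fg|\le4\langle Ha(f),b(g)\rangle$ for all $f,g\in L_1$.
\end{lemma}

\begin{proof}
(i) With $t=m(A)$, the number $a_j(e_A)$ equals $\bar\varphi(t)/\bar\varphi(t_j)$ for $j\le k$ and $\varphi(t_j)/\varphi(t)$ for $j>k$. Now apply \eqref{tk}.

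(ii) On $(t_{k+1},t_k]$ we have $f^*\le a_{k+1}(f)/\varphi(t_{k+1})$. So, if $\varphi(t_k)=2\varphi(t_{k+1})$, the integral of $f^*g^*$ over this interval is at most $2a_{k+1}(f)b_k(g)$. Otherwise $\bar\varphi(t_k)=2\bar\varphi(t_{k+1})$, and by symmetry it is at most $2a_k(f)b_{k+1}(g)$. Sum over $k$ and use $\int|fg|\le\int f^*g^*$.
\end{proof}

\section{Disjointly complemented restricted $p$-DH spaces which are not DH}

\begin{definition}[\cite{HST,A18}]
A symmetric space $X$ is {\rm restricted $p$-DH} if, for all disjoint sets $A_i$ of positive measure, $\{\chi_{A_i}/\|\chi_{A_i}\|_X\}$ has an $l_p$-subsequence.
\end{definition}

The next definition specifies the subsequences in advance. A {\it gap function} is a non-decreasing function $h:\{0,1,\dots\}\to\{1,2,\dots\}$.

\begin{definition}
Let $\varphi\in\Omega_0$. A finite or infinite sequence of disjoint sets of ranks $k_1,k_2,\dots$ is {\rm $h$-lacunary} if $k_{i+1}\ge k_i+h(k_i)$ for all $i$.
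\end{definition}

Every infinite sequence of disjoint sets of positive measure has an $h$-lacunary subsequence.

\begin{definition}
For Banach lattices $X$ and $Y$, write $X\prec Y$ if every normalized disjoint sequence in $X$ has a subsequence which some bounded linear operator $L:X\to Y$ maps onto an equivalent disjoint sequence.
\end{definition}

This relation is transitive. If $X\prec Y$ and $Y$ is DC, then $X$ is DC. Indeed, a projection $P$ onto $[Lx_k]$ yields the projection $(L|_{[x_k]})^{-1}PL$ onto $[x_k]$.

\begin{theorem}\label{main}
Let $\varphi\in\Omega_0$ and $1\le p\le\infty$. Let $h$ be an unbounded gap function, and let $U$ be a sequence lattice with basis $\{u_n\}$. There is a separable symmetric space $Z$ with $\phi_Z=\varphi$ and the following properties.
\begin{enumerate}
\item[(a)] $\|\sum c_ie_{A_i}\|_Z\asymp\|c\|_p$, with absolute constants, for every $h$-lacunary sequence $\{A_i\}$. In particular, $Z$ is restricted $p$-DH.
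\item[(b)] $Z$ contains a complemented positive disjoint sequence equivalent to $\{u_n\}$.
\item[(c)] $Z\prec l_p(U)$ and $Z^\#\prec l_{p'}(U^\#)$.
\item[(d)] $Z$ is DC if and only if $l_p\oplus U$ is DC, and $Z^\#$ is DC if and only if $l_{p'}\oplus U^\#$ is DC.
\item[(e)] $Z$ is reflexive if and only if $l_p\oplus U$ is. It is superreflexive if and only if $l_p\oplus U$ is superreflexive and $\varphi$ has non-trivial indices.
\end{enumerate}
\end{theorem}

We need three lemmas. In the first two, $X$ is a separable symmetric space or a sequence lattice.

\begin{lemma}\label{hump}
Let $V$ be a sequence lattice on a countable set $\Gamma$. Let $\nu_\gamma$, $\gamma\in\Gamma$, be lattice seminorms on $X$ such that $Sx:=(\nu_\gamma(x))_\gamma\in V$ and $\|x\|=\|Sx\|_V$ for all $x\in X$. Suppose that $\{x_k\}$ is normalized and disjoint, and that $\nu_\gamma(x_k)\to0$ for each $\gamma$. Then some linear contraction $L:X\to V$ maps a subsequence of $\{x_k\}$ onto a disjoint sequence $2$-equivalent to it.
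\end{lemma}

\begin{proof}
Passing to a subsequence, choose disjoint finite sets $D_k\subset\Gamma$ such that $v_k=\chi_{D_k}Sx_k$ satisfy $\sum\|Sx_k-v_k\|\le1/2$. For $\gamma\in D_k$, the Hahn--Banach theorem gives a linear functional $\lambda_\gamma$ with $|\lambda_\gamma|\le\nu_\gamma$ and $\lambda_\gamma(x_k)=\nu_\gamma(x_k)$. Put $Lx(\gamma)=\lambda_\gamma(x\chi_{\supp x_k})$ for $\gamma\in D_k$, and $Lx=0$ off $\bigcup D_k$. Then $|Lx|\le Sx$ and $Lx_k=v_k$. Since $\|v_k\|\ge1/2$,
$$
\Big\|\sum c_kx_k\Big\|\le\Big\|\sum|c_k|Sx_k\Big\|\le\Big\|\sum c_kv_k\Big\|+\frac12\max|c_k|\le2\Big\|\sum c_kv_k\Big\| .
$$
\end{proof}

\begin{lemma}\label{dom}
Let $X$ be DC and $\emptyset\ne G\subset\mathbb N$. For $j\in G$, let $y^j=\{y^j_k\}_k$ be a positive sequence in the unit ball of $X$ with $\liminf_k\|y_k^j\|>0$. Assume that $y_k^j\wedge y_l^i=0$ whenever $k\ne l$. Then there are $j_*\in G$, a constant $C$ and infinite sets $M_1\supset M_2\supset\dots$ such that, for each $j\in G$, $y^j$ is $C$-dominated by $y^{j_*}$ on $M_j$.
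\end{lemma}

\begin{proof}
The vectors $w_k=\sum_j2^{-j}y_k^j$ are disjoint, so they have a seminormalized complemented subsequence. The functionals $\xi_k$ of the projection are uniformly bounded, and $\sum_j2^{-j}\xi_k(y_k^j)=1$. Hence there is $j_*$ with $\xi_k(y_k^{j_*})\ge1/2$ for all $k$ in an infinite set $M$. By \eqref{diag} and the inequality $y_k^j\le2^jw_k$, there is $K$ such that
\begin{equation}\label{weak}
y^j\ \mbox{is $2^jK$-dominated by $y^{j_*}$ on $M$, for every }j\in G.
\end{equation}

Suppose that the conclusion fails for this $j_*$. Then, for any $C$, the inductive choice of the sets $M_j$ inside any infinite subset of $M$ must stop. Taking $C=4,4^2,\dots$ in turn, we find $j_i\in G$ and infinite sets $M\supset M_1'\supset M_2'\supset\dots$ such that $y^{j_i}$ is $4^i$-dominated by $y^{j_*}$ on no infinite subset of $M_i'$.

Apply the first paragraph to the family $\{y^{j_i}\}_{i\ge1}$, restricted to a diagonal set of the $M_i'$. On an infinite subset, every $y^{j_i}$ is $2^iK'$-dominated by one member of this family. By \eqref{weak}, it is therefore $2^iK''$-dominated by $y^{j_*}$, with $K''$ independent of $i$. This is a contradiction once $2^i\ge K''$.
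\end{proof}

\begin{lemma}\label{sums}
(i) If a sequence lattice $U$ is DC, then $l_p(U)\prec l_p\oplus U$.

(ii) Suppose that the set $\{q_j:j\ge1\}\subset[1,\infty]$ is well ordered. Then every normalized disjoint sequence in $(\sum_j l_{q_j})_{l_p}$ has a complemented $l_q$-subsequence for some $q\in\{p,q_1,q_2,\dots\}$.
\end{lemma}

\begin{proof}
Write either space as $W=(\sum_jU_j)_{l_p}$. Let $v_k=(v_k^j)_j$ be normalized and disjoint. We may change signs and cut off parts with summable norms, since this is done by a multiplication operator. So we assume that the $v_k$ are positive and finitely supported, with $1/2\le\|v_k\|\le1$. We also assume that the limits $c_j=\lim_k\|v_k^j\|$ exist; then $\|c\|_p\le1$. Let $G=\{j:c_j>0\}$. If $G$ is empty, Lemma~\ref{hump} with $V=l_p$ finishes the proof.

Otherwise choose $N_k\to\infty$ so slowly that, for $j\in G$ with $j\le N_k$, we have $\|v_k^j\|\le2c_j$ and the first $N_k$ coordinates of $v_k^j$ vanish. Put $y_k^j=v_k^j/(2c_j)$ for these $j$, and $y_k^j=0$ for the other $j\in G$.

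After passing to a subsequence and decreasing the $N_k$, still with $N_k\to\infty$, we can find $j_*\in G$ and $C$ such that every $\{y_k^j\}_k$ is $C$-dominated by $\{v_k^{j_*}\}_k$. In case (ii), take $j_*\in G$ with the least $q_j$. In case (i), first pass to a subsequence along which $y_k^j\wedge y_l^i=0$ in $U$ for $k\ne l$. Then apply Lemma~\ref{dom}, choose increasing $k_i\in M_i$, and replace $N_{k_i}$ by $\min\{i,N_{k_i}\}$.

Write $v_k=v_k'+v_k''$, where $v_k'$ consists of the components with $j\in G$, $j\le N_k$. Then
$$
\Big\|\sum_k\alpha_kv_k'\Big\|=\Big\|\Big(2c_j\Big\|\sum_k\alpha_ky_k^j\Big\|\Big)_{j\in G}\Big\|_p\le2C\Big\|\sum_k\alpha_kv_k^{j_*}\Big\| .
$$
Each component of $v_k''$ tends to zero. If $\liminf\|v_k''\|=0$, pass to a subsequence with $\sum\|v_k''\|<\infty$ and put $L=0$. Otherwise Lemma~\ref{hump} gives $L:W\to l_p$ which maps a subsequence of $\{v_k''\}$ onto an equivalent disjoint sequence. Composing with the restriction to $\bigcup\supp v_k''$, we may assume that $Lv_k'=0$.

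In both cases $v\mapsto(Lv,v^{j_*})$ maps a subsequence of $\{v_k\}$ onto an equivalent disjoint sequence in $l_p\oplus U_{j_*}$. This proves (i). In case (ii) the subsequence is equivalent to one of $\{Lv_k\}\subset l_p$ and $\{v_k^{j_*}\}\subset l_{q_{j_*}}$, since one of these dominates the other. Disjoint sequences in these spaces are complemented, and the projection can be pulled back to $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The proof has four steps.

{\it Step 1. A sequence norm.} Choose successive intervals $I_1<I_2<\dots$ of positive integers with $|I_n|=4^n\le h(\min I_n)$. These intervals and the remaining singletons partition $\{0,1,\dots\}$ into {\it cells} $J_0<J_1<\dots$ Let $\Gamma$ be the set of pairs $(J,s)$, where $J$ is a cell and $s\ge0$ is an integer with $4^s\le|J|$.

For a finitely supported $v$ on $\Gamma$, let $\|v\|_V$ be the $l_p$-norm of the family of all the numbers
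$$
|v(J,0)|\quad(|J|=1),\qquad\Big\|\sum_{n\ge\max(l,1)}v(I_n,n-l)\,u_n\Big\|_U\quad(l=0,1,\dots).
$$
The completion $V$ is a coordinate sublattice of $l_p(U)$. For arbitrary $v$, we understand $\|v\|_V$ as the supremum over finite restrictions. The same definition with $p'$ and $U^\#$ gives the dual norm $\|\cdot\|_{\bar V}$. Two properties of $V$ are immediate. The shifts $T_jv(J,s)=v(J,s+j)$, $j\in\mathbb Z$, where $v=0$ off $\Gamma$, are contractions. On each layer $\{s={\rm const}\}$ the norm of $V$ is the $l_p$-norm.

For $x=(x_k)_{k\ge0}$ put
$$
Rx(J,s)=2^{-s}\max_{B\subset J,\ |B|=4^s}\ \sum_{k\in B}|x_k|,\qquad\|x\|_E=\|Rx\|_V,\qquad\|x\|_{\bar E}=\|Rx\|_{\bar V}.
$$
Considering the layers, we get $\|(\max_J|x|)_J\|_p\le\|x\|_E$ for all $x$, and
\begin{equation}\label{thin}
\|x\|_p\le\|x\|_E\le2\|x\|_p\quad\mbox{if $\supp x$ meets each cell at most once.}
\end{equation}
If $x=\sum c_n2^{-n}\chi_{I_n}$, then $Rx(I_n,n-l)=2^{-l}|c_n|$. Therefore
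\begin{equation}\label{flat}
\Big\|\sum c_nu_n\Big\|_U\le\Big\|\sum c_n2^{-n}\chi_{I_n}\Big\|_E\le2\Big\|\sum c_nu_n\Big\|_U .
\end{equation}

Next we show that
\begin{equation}\label{conv}
\|H_\theta x\|_E\le C_\theta\|x\|_E,
\end{equation}
where $C_\theta$ depends only on $\theta$. Write $H_\theta=H'+H''$, where $H'$ retains the matrix entries whose two indices lie in the same cell. Its row and column sums are at most $2/(1-\theta)$, so $RH'x\le\frac2{1-\theta}Rx$. For the other part,
$$
\sum_{k\in J_i}(H''x)_k\le\zeta_i:=(1-\theta)^{-2}\sum_{j\ne i}\theta^{|i-j|}\max_{J_j}|x| .
$$
Thus $RH''x(J_i,s)\le2^{-s}\zeta_i$, and $\|H''x\|_E\le2\|\zeta\|_p\le C_\theta\|x\|_E$. This proves \eqref{conv}.

Finally, we claim that
\begin{equation}\label{dualE}
\tfrac13\|y\|_{\bar E}\le\sup\{\langle x,|y|\rangle:\ x\ge0\mbox{ finitely supported},\ \|x\|_E\le1\}\le3\|y\|_{\bar E}.
\end{equation}
Let $x_1^*\ge x_2^*\ge\dots$ be the moduli of the entries of $x$ in a cell $J$. Then
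\begin{equation}\label{rearr}
x_j^*\le2^{-s}Rx(J,s)\quad\mbox{for }j\ge4^s .
\end{equation}
Grouping the indices $4^s\le j<4^{s+1}$ gives $\langle|x|,|y|\rangle\le3\langle Rx,Ry\rangle$, and hence the right inequality. For the left one, take a finitely supported $v\ge0$ on $\Gamma$, and let $B_{J,s}$ attain the maximum defining $Ry(J,s)$. The vector $x=\sum v(J,s)2^{-s}\chi_{B_{J,s}}$ satisfies $\langle x,|y|\rangle=\langle v,Ry\rangle$. Also $Rx\le\sum_j2^{-|j|}T_jv$, so $\|x\|_E\le3\|v\|_V$. This proves \eqref{dualE}.

\smallskip
{\it Step 2. The space $Z$; proof of (a) and (b).} Put $Sf=Ra(f)$ and
$$
\|f\|_Z=\|a(f)\|_E=\|Sf\|_V .
$$
Each coordinate of $Sf$ is a symmetric lattice norm of $f$, bounded by a multiple of $\|f\|_{L_1}$. So $\|\cdot\|_Z$ is a symmetric function norm with the Fatou property, and it dominates every $a_k$. For bounded $f$ we have $a_k(f)\le\varphi(t_k)\|f\|_{L_\infty}$, so $Sf$ is summable. Let $Z$ be the closure of $L_\infty$ in this norm. Since $|Sf-Sg|\le S(f-g)$, we have $Sf\in V$ for all $f\in Z$.

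Let $x\ge0$ be finitely supported. For $k\in\supp x$ let $A_k$ be any set of rank $k$, and put $f=\sum x_ke_{A_k}$. Lemma~\ref{discr}(i) gives $a(f)\le2Hx$ and $x\le4Ha(f)$. Hence, by \eqref{conv},
\begin{equation}\label{transfer}
\Big\|\sum x_ke_{A_k}\Big\|_Z\asymp\|x\|_E
\end{equation}
with absolute constants.

In particular $\phi_Z\asymp\varphi$, and so $Z$ is separable. For a small absolute constant $c>0$, the norm
$$
\max\Big\{c\|f\|_Z,\ \sup_{0<t\le1}\frac1{\bar\varphi(t)}\int_0^tf^*\Big\}
$$
is equivalent to $\|f\|_Z$ and has fundamental function exactly $\varphi$. This renorming does not affect (a)--(e), so we continue with the original norm.

The ranks of an $h$-lacunary sequence lie in different cells. Thus (a) follows from \eqref{transfer} and \eqref{thin}.

Since $\sum_{k\ge1}t_k\le1/3$, there are disjoint sets $A_k$ with $m(A_k)=t_k$, $k\ge1$. Put
$$
g_n=2^{-n}\sum_{k\in I_n}e_{A_k},\qquad\bar g_n=2^{-n}\sum_{k\in I_n}\bar e_{A_k}.
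$$
By \eqref{transfer} and \eqref{flat}, $\{g_n\}$ is equivalent to $\{u_n\}$. The two systems are biorthogonal, and $|\int f\bar g_n|\le Sf(I_n,n)$. Therefore, for $f\in Z$, the series $\sum(\int f\bar g_n)u_n$ converges in $U$ to a vector of norm at most $\|f\|_Z$. So $f\mapsto\sum(\int f\bar g_n)g_n$ is a bounded projection, and (b) holds.

\smallskip
{\it Step 3. Duality; proof of (c) and (d).} By Lemma~\ref{discr}(ii), \eqref{conv} and \eqref{dualE}, we have $\int|fg|\le C\|f\|_Z\|b(g)\|_{\bar E}$. Conversely, $f=\sum x_ke_{(0,t_k]}$ satisfies $\int fg^*=\langle x,b(g)\rangle$. So \eqref{transfer} and \eqref{dualE} yield
\begin{equation}\label{dualZ}
\|g\|_{Z'}\asymp\|b(g)\|_{\bar E}.
\end{equation}
Thus, up to an equivalent norm, $Z^\#$ is the space that our construction assigns to $\bar\varphi$, $p'$ and $U^\#$. It suffices, therefore, to prove (c) and (d) for $Z$.

If $m(\supp f)\le t_j$, then $\|f\|_{L_1}=\bar\varphi(t_j)a_j(f)\le\bar\varphi(t_j)\|f\|_Z$. Hence a normalized disjoint sequence $\{f_k\}\subset Z$ tends to zero in $L_1$, and $Sf_k\to0$ coordinatewise. Lemma~\ref{hump} gives $Z\prec V$, and (c) follows.

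If $l_p\oplus U$ is DC, then so is $U$. By Lemma~\ref{sums}(i), $Z\prec l_p(U)\prec l_p\oplus U$, and so $Z$ is DC. Conversely, choose an $h$-lacunary sequence of sets outside the supports of the $g_n$. Their characteristic functions and the $g_n$ span a sublattice isomorphic to $l_p\oplus U$, and the DC property passes to sublattices. This proves (d).

\smallskip
{\it Step 4. Proof of (e).} The conditions on $l_p\oplus U$ are necessary, because $Z$ contains this space. If $Z$ and $Z'$ are $r$-convex with $r>1$, then $\psi(nt)\le Cn^{1/r}\psi(t)$ for $\psi=\varphi,\bar\varphi$ and $nt\le1$. This gives \eqref{ind}. If $l_p\oplus U$ is reflexive, then so is $l_p(U)$, and $Z$ is reflexive by (c) and Lozanovskii's theorem.

Now let $l_p\oplus U$ be superreflexive and let \eqref{ind} hold. By \eqref{tk}, $t_{k+1}\asymp t_k$. Also $\varphi(t)/\varphi(s)\le C(t/s)^{1-\varepsilon}$ for $s\le t$. Choose $1<r<\min\{2,p\}$ such that $1/r>1-\varepsilon$ and $U$ is $r$-convex. Then $V$ is $r$-convex. In the notation of \eqref{rearr}, put
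$$
\tilde a_k(f)=\varphi(t_k)\Big(\frac1{t_k}\int_0^{t_k}(f^*)^r\Big)^{1/r},\qquad
\tilde Rx(J,s)=2^s\Big(4^{-s}\sum_{j\le4^s}(x_j^*)^r\Big)^{1/r}.
$$
With $\theta=4^{1-\varepsilon-1/r}<1$ we have
$$
a_k(f)\le\tilde a_k(f)\le\sum_{j\ge k}\Big(\frac{t_j}{t_k}\Big)^{1/r}\frac{\varphi(t_k)}{\varphi(t_{j+1})}\,a_{j+1}(f)\le C(H_\theta a(f))_k .
$$
Similarly, by \eqref{rearr},
$$
Rx\le\tilde Rx\le3\sum_{j\ge0}2^{-j(2/r-1)}T_{-j}Rx .
$$
Hence $\|f\|_Z\asymp\|\tilde R\tilde a(f)\|_V$. The $r$-th power of each coordinate of $\tilde R\tilde a(f)$ is a subadditive function of $|f|^r$. Thus $Z$ inherits $r$-convexity from $V$. By \eqref{dualZ} the same argument applies to $Z'$, and so $Z$ is superreflexive.
\end{proof}

Taking $U=l_q$ and using Lemma~\ref{sums}(ii), we obtain the following strengthening of the main theorem of \cite{A18}.

\begin{corollary}
Let $\varphi\in\Omega_0$ and $1\le p,q\le\infty$. There is a restricted $p$-DH space $Z$ with $\phi_Z=\varphi$ which contains a complemented disjoint $l_q$-sequence, and such that both $Z$ and $Z^\#$ are DC. Every normalized disjoint sequence in $Z$ has an $l_p$- or an $l_q$-subsequence. If $1<p,q<\infty$, then $Z$ is reflexive; if also $\varphi$ has non-trivial indices, it is superreflexive.
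\end{corollary}

For the fundamental function of $L_p$, property (a) can be made isometric.

\begin{corollary}
Let $1<p<\infty$ and $\varphi(t)=t^{1/p}$. The space $Z$ of Theorem~\ref{main} has an equivalent symmetric norm which equals the $L_p$-norm on the set $\mathcal L$ of all finite sums $\sum c_i\chi_{A_i}$ with $h$-lacunary $\{A_i\}$.
\end{corollary}

\begin{proof}
By (a), applied to $Z$ and to $Z^\#$, we have $c\|f\|_Z\le\|f\|_{L_p}$ and $\|f\|_{Z'}\le C\|f\|_{L_{p'}}$ for $f\in\mathcal L$, with some $c>0$. So
$$
\max\Big\{c\|f\|_Z,\ \sup\Big\{\int_0^1f^*g^*:\ g\in\mathcal L,\ \|g\|_{L_{p'}}\le1\Big\}\Big\}
$$
is an equivalent symmetric norm. It equals $\|f\|_{L_p}$ for $f\in\mathcal L$, since then $|f|^{p-1}\in\mathcal L$.
\end{proof}

We shall also use the degenerate case of the construction in which all cells are singletons, so that $E=V=l_p$. It gives a separable symmetric space $X_{\varphi,p}$ with fundamental function $\varphi$ and norm equivalent to $\|a(f)\|_p$. By Lemma~\ref{hump}, applied as in Step~3, this space is $p$-DH. For the same reason it is {\it uniformly DC}, meaning that the projections in the definition of DC can be chosen with a common bound. The existence of $p$-DH spaces with a given fundamental function was proved in \cite{A15} for $1<p<\infty$.

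\section{Which spaces $l_q$ occur in a restricted $p$-DH space}

For a Banach lattice $X$, let $\Sigma(X)$ be the set of all $q\in[1,\infty]$ such that $X$ contains a disjoint $l_q$-sequence. Clearly $X\prec Y$ implies $\Sigma(X)\subset\Sigma(Y)$.

\begin{theorem}\label{spectra}
Let $\varphi\in\Omega_0$ and $p\in Q\subset[1,\infty]$. Consider separable restricted $p$-DH symmetric spaces $X$ with $\phi_X=\varphi$ and $\Sigma(X)=Q$.
\begin{enumerate}
\item[(i)] Such a space exists if and only if $Q$ is an analytic set.
\item[(ii)] There is one which is DC if and only if $Q$ is well ordered.
\item[(iii)] There is one with both $X$ and $X^\#$ DC if and only if $Q$ is finite.
\item[(iv)] There is one which is uniformly DC if and only if $Q=\{p\}$.
\end{enumerate}
In each case $X$ can be chosen to contain a complemented disjoint $l_q$-sequence for every $q\in Q$.
\end{theorem}

The existence in (i) rests on the following lemma.

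\begin{lemma}\label{tree}
Let $Q\subset[1,\infty]$ be analytic and $p\in Q$. There is a sequence lattice $U$ with $\Sigma(l_p(U))=Q$ whose basis has an $l_q$-subsequence for every $q\in Q$.
\end{lemma}

\begin{proof}
Let $\pi:\mathbb N^{\mathbb N}\to Q$ be a continuous surjection, and let $\mathcal T$ be the tree of finite sequences of positive integers. We identify $\beta\in\mathbb N^{\mathbb N}$ with the {\it branch} formed by its initial segments. For $\sigma\in\mathcal T$ put $q_\sigma=\min\{\pi(\sigma,1,1,\dots),|\sigma|+1\}$. Then $q_\sigma\to\pi(\beta)$ along each branch $\beta$. For a finitely supported $x$ on $\mathcal T$ let
$$
\rho(x)=\inf\Big\{t>0:\sum_\sigma|x_\sigma/t|^{q_\sigma}\le1\Big\},\qquad
\kappa_n(x)=\sup\sum_{i=1}^n\rho(x\chi_{B_i}).
$$
Here the $B_i$ range over chains, possibly empty, which are {\it incomparable}: no node of one is comparable with a node of another. With $n_j=2^{j^2}$, let $U$ be the completion in the norm
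$$
\|x\|=\big\|(2^{-j}\kappa_{n_j}(x))_{j\ge0}\big\|_p .
$$
The unit vectors have equal norms and, once normalized, form the basis of $U$.

On a branch $\beta$ we have $\rho\le\|\cdot\|\le2\rho$. Let $q=\pi(\beta)$. Choose distinct $\sigma_i\in\beta$ with $|t^{q_{\sigma_i}}-t^q|\le2^{-i}$ on $[0,1]$ if $q<\infty$, and with $q_{\sigma_i}\ge i$ if $q=\infty$. The corresponding unit vectors form an $l_q$-sequence. Moreover, a disjoint $l_r$-sequence supported in $\beta$ must have $r=q$. Indeed, if all exponents on the supports of $n$ disjoint $\rho$-normalized vectors lie in $[q_-,q_+]$, then the $\rho$-norm of their sum lies between $n^{1/q_+}$ and $n^{1/q_-}$.

Suppose now that $r\in\Sigma(l_p(U))\setminus Q$. Take a disjoint $l_r$-sequence $\{x_k\}$ in $l_p(U)$; we may assume its terms positive and finitely supported. Since $r\ne p$, Lemma~\ref{hump} shows that no normalized block sequence of $\{x_k\}$ has all its components tending to zero. So finitely many components give an equivalent norm on the span of a tail of $\{x_k\}$. Adding these components and passing to a subsequence, we obtain a positive, finitely supported, disjoint $l_r$-sequence in $U$. We denote it again by $\{x_k\}$.

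The same argument applies to the seminorms $2^{-j}\kappa_{n_j}\le n_j\kappa_1$. So, after deleting finitely many terms, $\kappa_1\ge\delta\|\cdot\|$ on $[x_k]$ for some $\delta>0$. Below, blocks are blocks of $\{x_k\}$. We have the following fact.

\smallskip
$(*)$ {\it Given finitely many branches, there is a positive normalized block sequence $\{y_k\}$ with $\rho(y_k\chi_\beta)\to0$ for each of these branches $\beta$.}
\smallskip

For one branch this holds because otherwise a tail of $\{x_k\chi_\beta\}$ would be an $l_r$-sequence, whereas $r\ne\pi(\beta)$. Pass to a subsequence with $\sum\rho(y_k\chi_\beta)<\infty$. The property then persists for all further normalized block sequences, and $(*)$ follows by induction.

\smallskip
{\it Case $r>1$.} We claim that, for every $n$, there are disjoint normalized blocks $z_1,\dots,z_n$ and incomparable chains $B_1',\dots,B_n'$ with $\rho(z_i\chi_{B_i'})\ge\delta/2$. For $n=n_j$ this gives $2^{-j}n_j\delta/2\le\|\sum z_i\|\le Cn_j^{1/r}$, which is false for large $j$.

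To prove the claim, take any normalized block sequence $\{y_k\}$. Choose finite chains $B_k$, closed under predecessors, with $\rho(y_k\chi_{B_k})\ge\delta$. Pass to a subsequence such that $\chi_{B_k}\to\chi_B$ pointwise, and put $B_k'=(B_k\setminus B)\cap\supp y_k$. For fixed $k$ and large $l$ we have $B_k'\cap B_l=B_l'\cap B_k=\emptyset$, so $B_k'$ and $B_l'$ are incomparable. The claim follows if $\rho(y_k\chi_{B_k'})\ge\delta/2$ infinitely often.

Otherwise $\rho(y_k\chi_B)\ge\delta/2$ infinitely often, and so $B$ is a branch. If this happens for every $\{y_k\}$, repeated use of $(*)$ produces $n$ distinct such branches, each with its own block sequence. Distinct branches are incomparable outside a finite set. So it remains to take one sufficiently remote term from each sequence.

\smallskip
{\it Case $r=1$.} By the Hahn--Banach theorem there are $c>0$ and a linear functional $\lambda$, with $|\lambda|\le\kappa_1$, such that $\lambda(y)\ge c$ for all positive normalized blocks $y$. Let $\mathcal T_\sigma$ consist of $\sigma$ and all its extensions. Let $\mu(\sigma)$ be the norm of $\lambda$, with respect to $\kappa_1$, on the vectors supported in $\mathcal T_\sigma$. If the nodes $\sigma_i$ are pairwise incomparable, a chain meets at most one $\mathcal T_{\sigma_i}$, and so $\sum\mu(\sigma_i)\le1$.

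Put $\varepsilon=c/4$, and choose $n=n_j$ with $2^{-j}n\varepsilon>1$. The set $\mathcal T'=\{\sigma:\mu(\sigma)>\varepsilon/n\}$ is closed under predecessors, and its antichains have bounded size. Hence it is covered by finitely many branches. By $(*)$ there is a positive normalized block $y$ with $\kappa_1(y\chi_{\mathcal T'})\le\varepsilon$.

The complement of $\mathcal T'$ is a disjoint union of sets $\mathcal T_{\sigma_i}$. Since $\|y\|=1$, all the numbers $\kappa_1(y\chi_{\mathcal T_{\sigma_i}})$ are at most $1$, and fewer than $n$ of them exceed $\varepsilon$. Therefore
$$
c\le\lambda(y)\le\varepsilon+\sum_i\mu(\sigma_i)\kappa_1(y\chi_{\mathcal T_{\sigma_i}})\le\varepsilon+\varepsilon+n\cdot\frac\varepsilon n<c,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectra}]
{\it Sufficiency.} In (i), apply Theorem~\ref{main} to the lattice of Lemma~\ref{tree}. In (ii) and (iii) the set $Q$ is countable, and we apply it to $U=(\sum_{q\in Q}l_q)_{l_p}$. Lemma~\ref{sums}(ii) then applies to $l_p(U)$ and, for finite $Q$, also to $l_{p'}(U^\#)$. In all three cases the assertions follow from parts (a)--(c) of Theorem~\ref{main}. In (iv), take $X_{\varphi,p}$.

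{\it Necessity.} (i) Fix $C$. The pairs $(q,\{x_k\})$, where $\{x_k\}$ is disjoint and $C$-equivalent to the basis of $l_q$, form a closed subset of the Polish space $[1,\infty]\times X^{\mathbb N}$. Hence $\Sigma(X)$ is analytic.

For the other parts, note that the measures of the supports of disjoint functions tend to zero. So countably many disjoint sequences in $X$ can be made positive and disjoint from each other, by passing to subsequences and to equimeasurable copies.

(ii) Suppose that $q_1>q_2>\dots$ belong to $\Sigma(X)$. Take mutually disjoint, positive, normalized disjoint $l_{q_j}$-sequences $y^j$. By Lemma~\ref{dom}, for some $j_*$ the basis of $l_{q_{j_*+1}}$ is dominated by that of $l_{q_{j_*}}$. This is false. Thus $\Sigma(X)$ is well ordered for every separable DC symmetric space.

(iii) Let $q\in\Sigma(X)$, and let $\sum\xi_k(\cdot)x_k$, with $\xi_k\in X'$, be a projection onto the span of a disjoint $l_q$-sequence. Choose $B_k\subset\supp x_k$ such that $\eta_k=\xi_k\chi_{B_k}$ is bounded and $\int\eta_kx_k\ge1/2$. Inequality \eqref{diag} with $y_k=f\chi_{B_k}$ gives $\|(\int f\eta_k)_k\|_q\le C\|f\|_X$. Hence $\|\sum c_k\eta_k\|_{X'}\le C\|c\|_{q'}$. Pairing with linear combinations of the $x_k$ gives the reverse estimate. Thus $q'\in\Sigma(X^\#)$. By (ii), applied to $X$ and to $X^\#$, the set $Q$ has no infinite strictly monotone sequence. So it is finite.

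(iv) Let $K$ bound the projections, and let $q,r\in\Sigma(X)$. Take a normalized disjoint $l_q$-sequence $\{x_k\}$ and a normalized disjoint $l_r$-sequence $\{y_k\}$ which are disjoint from each other. A subsequence of $w_k=x_k+y_k/(2K)$ is $K$-complemented. The functionals of the projection satisfy $\|\xi_k\|\le K$, so $\xi_k(x_k)\ge1/2$. By \eqref{diag}, along this subsequence $\{w_k\}$, and hence $\{y_k\}$, is dominated by $\{x_k\}$. Thus $r\ge q$, and by symmetry $r=q$.
\end{proof}

\section{Characteristic functions force the $p$-DH property exactly when the gaps are bounded}

The function $h$ in Theorem~\ref{main} may tend to infinity as slowly as we wish. This cannot be improved.

\begin{theorem}\label{gaps}
Let $\varphi\in\Omega_0$, let $1\le p\le\infty$, and let $h$ be a gap function. Consider the separable symmetric spaces $X$ with $\phi_X=\varphi$ in which $\{e_{A_i}\}$ is an $l_p$-sequence for every infinite $h$-lacunary $\{A_i\}$. All of them are $p$-DH if and only if $h$ is bounded. In that case each of them equals $X_{\varphi,p}$, up to an equivalent norm.
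\end{theorem}

\begin{proof}
If $h$ is unbounded, apply Theorem~\ref{main} with $U=l_q$, $q\ne p$.

Let $h\le N$, and take disjoint sets $A_k$ with $m(A_k)=t_k$, $k\ge1$. Each residue class modulo $N$ gives an $h$-lacunary sequence. So the whole of $\{e_{A_k}\}$ is an $l_p$-sequence in $X$. The averaging operator $f\mapsto\sum(\int f\bar e_{A_k})e_{A_k}$ is a contraction. Hence $\|\sum x_k\bar e_{A_k}\|_{X'}\le C\|x\|_{p'}$.

For a finitely supported $x\ge0$, put $F=\sum_{k\ge0}x_ke_{(0,t_k]}$ and $\bar F=\sum_{k\ge0}x_k\bar e_{(0,t_k]}$. On $(t_{k+1},t_k]$, which has measure less than $t_k$, we have $F\le(Hx)_k/\varphi(t_k)$ and $\bar F\le(Hx)_k/\bar\varphi(t_k)$. Therefore $\|F\|_X\le C\|x\|_p$ and $\|\bar F\|_{X'}\le C\|x\|_{p'}$. Since $\int f^*\bar F=\langle a(f),x\rangle$ and $\int Fg^*=\langle x,b(g)\rangle$, it follows that
$$
\|a(f)\|_p\le C\|f\|_X,\qquad\|b(g)\|_{p'}\le C\|g\|_{X'} .
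$$
The second inequality and Lemma~\ref{discr}(ii) give $\|f\|_X\le C\|a(f)\|_p$. As $L_\infty$ is dense in $X$, we conclude that $X=X_{\varphi,p}$, which is $p$-DH.
\end{proof}

\section{The restricted $p$-DH property is not preserved under isomorphisms}

Let $\mathcal U$ be Pe{\l}czy\'nski's universal space. It has an unconditional basis which contains every normalized unconditional basis as a subsequence, up to equivalence \cite[Theorem~2.d.10]{LT1}. It is known to have many representations as a symmetric space (see \cite{JMST} and \cite[\S\,2.g]{LT2}). The same decomposition argument applies to our spaces.

\begin{theorem}\label{iso}
For every $1\le p\le\infty$, the space $\mathcal U$ is isomorphic to a restricted $p$-DH symmetric space with fundamental function $t^{1/2}$.
\end{theorem}

\begin{proof}
Let $Z$ be given by Theorem~\ref{main} for $U=\mathcal U$ and $\varphi(t)=t^{1/2}$. Since $t_k=4^{-k}$, the dilation $f_j(t)=f(4^{-j}t)$, $j\ge0$, satisfies
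$$
a_k(f_j)\le2^ja_{k+j}(f)\le3^j(H_{2/3}a(f))_k .
$$
By \eqref{conv} and \eqref{dualZ}, dilation by $4^j$ has norm at most $C3^j$ both in $Z$ and in $Z'$. Thus the Boyd indices of $Z$ are non-trivial, and the Haar system is an unconditional basis of $Z$ \cite[Theorem~2.c.6]{LT2}.

Consequently, each of the spaces $Z$, $\mathcal U$ and $W=l_2(\mathcal U)$ is isomorphic to a complemented subspace of each of the others. Since $W\cong l_2(W)$, the decomposition method gives $Z\cong W\cong\mathcal U$.
\end{proof}

A symmetric space is restricted $p$-DH for at most one $p$. So, for every $p$, a restricted $p$-DH space can be isomorphic to a symmetric space without this property.

\end{document}
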